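\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kmax}{k_{\max}}
\title{Polarized $pK^-$ scattering: model-independent determination of all
partial waves from the measured observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the six $pK^-$ differential cross sections and the $\Sigma^+$,
$\Sigma^0$ and $\Lambda$ polarizations, known on any energy interval between
threshold and the $\Lambda(1520)$ region, determine all partial waves for
$N\overline K\to N\overline K,\Sigma\pi,\Lambda\pi$, up to two unobservable
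phases. No Lagrangian, partial-wave truncation, spin-rotation measurement or
nucleon polarization is needed. We assume isospin symmetry, two-body
unitarity, analyticity, the measured sign of the real part of the $pK^-$
scattering length, and that finitely many explicit threshold parameters are
nonzero. The reconstruction is recursive and H\"older stable, and it also
fixes the isoscalar $\Sigma\pi\to\Sigma\pi$ amplitude.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Baryon Chiral Perturbation Theory describes meson--baryon scattering close to
threshold in terms of a few couplings. In the $S=-1$ sector the
$\Lambda(1405)$ prevents a perturbative treatment, and the chiral amplitudes
have to be unitarized in coupled channels \cite{kai95,ose98,oll01,lut02}.

The resulting unitary theory (UBChPT) was used by Bouzas \cite{bou10} to fit
polarized $pK^-$ data up to $q_{\rm lab}\simeq600$ MeV with five partial
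waves and about twenty parameters. Three fits were compared there. Their
predictions differ noticeably for spin asymmetries, and earlier work had
found the opposite sign for the lowest $\Lambda\pi^0$ asymmetry moment. Later
chiral analyses added kaonic-hydrogen data \cite{sid11,ike12}, revisited the
higher waves \cite{sad19,fei21} and reached one-loop order \cite{lu23}.
Dynamical coupled-channel models now extend to 2 GeV \cite{kam14,ron26}.

In all these works the partial waves are obtained within a model, and models
that fit comparably well give different waves. This is usually attributed to
missing observables. At a given energy a complete experiment consists of the
cross section, the polarization and the spin rotation. There are no
spin-rotation data, no polarization data for $n\overline K{}^0$, and none of
practical use for $\Sigma^-\pi^+$ \cite{ron26}. The elastic polarization has
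not been measured below about 1.7 GeV \cite{kam14}. What has been measured in
our range are the six differential cross sections and the $\Sigma^+$,
$\Sigma^0$ and $\Lambda$ polarizations \cite{data}. At fixed energy they
leave angle-dependent phases free, and such phases mix the partial waves
\cite{bow75,sva}.

Here we show that the energy dependence of these nine observables replaces
all the missing measurements. Under explicit non-degeneracy conditions they
are compatible with only one unitary analytic amplitude. The five
model-dependent waves of \cite{bou10} are thus replaced by a
model-independent determination of all waves, from the same kinds of data and
in the same energy range. We also bound the error of any amplitude that
reproduces the observables approximately. The improvement is analytical: we
perform no fit, and do not claim that the existing data are accurate enough
to make that bound small.

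Our main tool is the part of the observables that is odd under continuation
around the $N\overline K$ threshold. That threshold anomalies carry phase
information is an old observation \cite{cusp}. The representation we use is
that of Dalitz and Tuan \cite{dal60}, who applied it to the $S$ wave. Watson,
Ferro-Luzzi and Tripp \cite{wat63} fitted it to $S$, $P$ and $D$ waves with
constant parameters. The uniqueness theorems without truncation that we know
of rely either on elastic unitarity \cite{mar}, which does not hold here, or
on global analyticity in two variables \cite{glob}. To our knowledge, the
recursion to all orders, the recovery of the nucleon spin-flip amplitudes
without nucleon polarization, and the error bound are new.

Sect.~\ref{sec:pw} fixes notation and hypotheses, and sect.~\ref{sec:rec}
derives the recursion. The theorems and their consequences are given in
sect.~\ref{sec:res}, and their limitations in sect.~\ref{sec:fin}. The error
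estimates are proved in the appendix.

\section{Partial waves near threshold}
\label{sec:pw}

\subsection{Amplitudes and observables}

We neglect electromagnetic effects and, until sect.~\ref{sec:mass}, isospin
breaking. Let $k$ be the initial center-of-mass momentum and $x=\cos\theta$.
Partial waves are labeled by $\alpha=\ell\pm$, with $J=\ell\pm1/2$, and the
$S$ wave by the subscript $S$. A sequence $c=(c_\alpha)$ is equivalent to its
non-flip and spin-flip amplitudes,
\begin{equation}
g[c]=\sum_{\ell\ge0}\big((\ell+1)c_{\ell+}+\ell c_{\ell-}\big)P_\ell(x),
\qquad
h[c]=\sum_{\ell\ge1}(c_{\ell+}-c_{\ell-})P_\ell'(x).
\end{equation}
For each reaction we define
\begin{equation}
U=|g|^2+(1-x^2)|h|^2,\qquad W=\Im(gh^*).
\end{equation}
The differential cross section is $U$ for nucleon final states and $U/k$ for
hyperon ones, in which the square root of the final momentum is absorbed into
the amplitude. The polarization is $2\sin\theta\,W/U$.

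Let $f_{I\alpha}$, $I=0,1$, be the $N\overline K\to N\overline K$ waves. Let
$t_{j\alpha}$ be the waves for $N\overline K\to\Sigma\pi$ with isospin
$j=0,1$, and for $N\overline K\to\Lambda\pi$ with $j=\Lambda$. Up to
conventional signs the six $pK^-$ reactions have the amplitudes
\begin{equation}
\begin{gathered}
f_p=\tfrac12(f_0+f_1),\qquad f_n=\tfrac12(f_0-f_1),\\
t_{\Sigma^\pm\pi^\mp}=\frac{t_0}{\sqrt6}\mp\frac{t_1}{2},\qquad
t_{\Sigma^0\pi^0}=\frac{t_0}{\sqrt6},\qquad
t_{\Lambda\pi^0}=\frac{t_\Lambda}{\sqrt2},
\end{gathered}
\end{equation}
where $c=p,n$ labels the final nucleon. The nine measured observables are
therefore equivalent to
\begin{equation}
\label{eq:data}
U_p,\ U_n;\qquad U_0,\ U_1,\ U_\Lambda,\ Z;\qquad W_0,\ W_\Lambda,\ W_+ .
\end{equation}
Here $U_j$ and $W_j$ are built from $t_j$, $W_+$ refers to $\Sigma^+\pi^-$,
and
\[
Z=\Re\big(g[t_0]^*g[t_1]+(1-x^2)h[t_0]^*h[t_1]\big).
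\]

\subsection{Threshold representation and unitarity}

The $N\overline K$ phase space enters the inverse of the coupled-channel
amplitude only through a term $-ik$. Separating it gives the reduced
$K$-matrix form \cite{dal60},
\begin{equation}
\label{eq:DT}
f_{I\alpha}=\frac{L_{I\alpha}}{1-ikL_{I\alpha}},\qquad
t_{j\alpha}=\frac{M_{j\alpha}}{1-ikL_{I\alpha}},
\end{equation}
where $I$ is the isospin of channel $j$. We call an amplitude
\emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(a)] The complex functions $k^{-2\ell}L_{I\alpha}$ and
$k^{-\ell}M_{j\alpha}$ are analytic in $k^2$ for $|k|\le k_0$, where
$|L_{I\alpha}|\le C_0|k/k_0|^{2\ell}$ and
$|M_{j\alpha}|\le C_0|k/k_0|^{\ell}$.
\item[(b)] The waves $f$ and $t$ are analytic on a bounded complex domain $D$
that contains $[0,\kmax]$ and is symmetric under conjugation. On $D$,
$\sum_\alpha\lambda^\ell(|f_{I\alpha}|+|t_{j\alpha}|)\le C_0$ for some
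$\lambda>1$.
\item[(c)] For $0\le k\le\kmax$,
$\Im f_{I\alpha}-k|f_{I\alpha}|^2=\sum_j|t_{j\alpha}|^2+r_{I\alpha}$ with
$r_{I\alpha}\ge0$. The sum runs over the channels of isospin $I$.
\end{enumerate}
Properties (a) and (b) express the finite range of the interaction and the
absence of further thresholds below $\kmax$. The function $r_{I\alpha}$ is
the absorption into other final states. It vanishes in a two-body treatment
such as \cite{bou10}, and then $\kmax$ can be anywhere below the
$\Lambda\eta$ threshold, $q_{\rm lab}\simeq725$ MeV. We allow $r\neq0$, and
by \emph{the data} we mean (\ref{eq:data}) together with $r$.

Near threshold, (c) reads
\begin{equation}
\label{eq:unit}
\Im L_{I\alpha}=\sum_j|M_{j\alpha}|^2+r_{I\alpha}\,|1-ikL_{I\alpha}|^2 ,
\end{equation}
so that $r_{I\alpha}=\Oo(k^{2\ell})$. By (a), all Taylor coefficients in $k$
of amplitudes and observables are polynomials in $x$.

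\subsection{Threshold parameters}

The $S$-wave parameters are $a_I=L_{IS}(0)$ and $m_j=M_{jS}(0)$. The $P$-wave
parameters are the limits at $k=0$ of
\begin{equation}
\eta_I=\frac{L_{I,1+}-L_{I,1-}}{k^2},\qquad
\hat g_j=\frac{2M_{j,1+}+M_{j,1-}}{k\,m_j},\qquad
\hat h_j=\frac{M_{j,1+}-M_{j,1-}}{k\,m_j}.
\end{equation}
We also need the combinations
\begin{equation}
\begin{gathered}
a_{p,n}=\tfrac12(a_0\pm a_1),\qquad b_{p,n}=\tfrac12(a_0^2\pm a_1^2),\qquad
\eta_{p,n}=\tfrac12(\eta_0\pm\eta_1),\\
m_+=\frac{m_0}{\sqrt6}-\frac{m_1}{2},\qquad
b_+=\frac{a_0m_0}{\sqrt6}-\frac{a_1m_1}{2},\\
\Delta_j=\Im\hat g_j\,\Im\hat h_j+\Re\hat h_j\,\Re(\hat g_j-\hat h_j).
\end{gathered}
\end{equation}
An amplitude is \emph{non-degenerate} if none of the following numbers
vanishes:
\begin{equation}
\label{eq:nondeg}
\begin{gathered}
\Re a_0,\quad\Re a_1,\quad\Re a_p,\quad\Re a_n,\quad\Im b_p,\quad\Im b_n,
\quad\Im(a_0-a_1),\\
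m_\Lambda,\quad\Im(m_0^*m_1),\quad\Re(m_+^*b_+),\quad
\Re\eta_p,\quad\Re\eta_n,\quad\Delta_0,\quad\Delta_\Lambda .
\end{gathered}
\end{equation}
This excludes finitely many hypersurfaces in the space of $S$- and $P$-wave
threshold parameters, and puts no condition on higher waves. In particular
$m_j\ne0$, and $\Im a_I>0$ by (\ref{eq:unit}).

The data do not change if all $\Sigma\pi$ waves, or all $\Lambda\pi$ waves,
are multiplied by a common energy-dependent phase. Near threshold we fix these
two phases by making $M_{0S}$ and $M_{\Lambda S}$ positive for real $k$. This
preserves (a), with different constants.

\section{Reconstruction of the partial waves}
\label{sec:rec}

Throughout this section two admissible amplitudes have the same data near
threshold and the same sign of $\Re a_p$. The first is non-degenerate. The
second is marked by a prime. We write $\delta X=X'-X$ and
$\bar X=(X+X')/2$. The coefficient of $k^n$ in $X$ is $[X]_n$, and $\av X$ is
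the average over $x$. We shall use the exact identities
\begin{gather}
\label{eq:dU}
\delta U=2\,\Re\big(\bar g^*\delta g+(1-x^2)\bar h^*\delta h\big),\qquad
\delta W=\Im\big(\bar g\,\delta h^*+\delta g\,\bar h^*\big),\\
\label{eq:dt}
\delta f_\alpha=\frac{\delta L_\alpha}{(1-ikL_\alpha)(1-ikL_\alpha')},\qquad
\delta t_\alpha=\frac{\delta M_\alpha+ik\,t_\alpha\,\delta L_\alpha}
{1-ikL_\alpha'},
\end{gather}
and the analogue of (\ref{eq:dU}) for $Z$.

\subsection{Scattering lengths}

\begin{lemma}
\label{lem:base}
$a_I'=a_I$ and $m_j'=m_j$. Hence $\delta L=\Oo(k^2)$ and $\delta M=\Oo(k)$.
\end{lemma}
\begin{proof}
At $k=0$, $U_j=|m_j|^2$, and (\ref{eq:unit}) then gives $\Im a_I$. Next,
$U_p=|a_p|^2$ and the given sign fix $\Re a_p$. In
\[
U_p+U_n=\tfrac12\big(|a_0|^2+|a_1|^2\big)
-k\big(|a_0|^2\,\Im a_0+|a_1|^2\,\Im a_1\big)+\Oo(k^2)
\]
the two coefficients determine $|a_0|^2$ and $|a_1|^2$, because
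$\Im a_0\ne\Im a_1$. This gives
$(\Re a_0)^2-(\Re a_1)^2=4\,\Re a_p\,\Re a_n$, and so $\Re a_n$. Finally, with
$m_0>0$,
\[
\av Z=m_0\,\Re m_1
-k\,m_0\big(\Im m_1\,\Re(a_1-a_0)+\Re m_1\,\Im(a_1+a_0)\big)+\Oo(k^2),
\]
which determines $m_1$ since $\Re a_n\ne0$.
\end{proof}

\subsection{Hyperon channels}

In a hyperon channel we call a term of $g$ or $U$ \emph{regular} if it is
even under $(k,x)\to(-k,-x)$, and a \emph{cusp} term if it is odd. For $h$
and $W$ the parities are reversed. Since $M_\alpha$ has parity $(-1)^\ell$ in
$k$, both $g[M]$ and $h[M]$ are regular, while $g[kML]$ and $h[kML]$ are cusp
terms. In $U$ and $W$, a product of two regular factors is regular, and a
regular factor times a cusp factor is a cusp term. The two kinds of terms
give separate equations at each order.

\begin{lemma}
\label{lem:local}
Fix $j$ and omit channel indices. Suppose that $\delta M=\Oo(k^\mu)$ and
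$kM_\alpha\delta L_\alpha=\Oo(k^{\mu+1})$ for all $\alpha$, with $\mu\ge1$.
Let $\gamma,\chi$ be the coefficients of $k^\mu$ in $g[\delta M]$,
$h[\delta M]$. Let $s_g,s_h$ be those of $k^{\mu+1}$ in $g[ikM\delta L]$,
$h[ikM\delta L]$. Then $\delta U_j=0$ implies
\begin{equation}
\label{eq:y}
\gamma=im\,y,\qquad (y-\av y)\,\Re a=-\Re(s_g/m),
\end{equation}
and $\delta W_j=0$ implies
\begin{equation}
\label{eq:z}
\chi=m\,z,\qquad z\,\Re a=\Im(s_h/m),
\end{equation}
where $y(x)$ and $z(x)$ are real polynomials.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:base} and (\ref{eq:dt}), with ``reg'' denoting regular
terms,
\begin{align*}
\bar g&=m+k(iam+{\rm reg})+\Oo(k^2), &
\delta g&=k^\mu\gamma+k^{\mu+1}(ia\av\gamma+s_g+{\rm reg})+\Oo(k^{\mu+2}),\\
\bar h&=k\,({\rm reg})+\Oo(k^2), &
\delta h&=k^\mu\chi+k^{\mu+1}(s_h+{\rm reg})+\Oo(k^{\mu+2}).
\end{align*}
At order $k^\mu$, (\ref{eq:dU}) gives $\Re(m^*\gamma)=0$ and
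$\Im(m\chi^*)=0$, so $y$ and $z$ are real. The cusp parts at order
$k^{\mu+1}$ are
\[
\Re\big((iam)^*\gamma+m^*(ia\av\gamma+s_g)\big)=0,\qquad
\Im\big(iam\chi^*+ms_h^*\big)=0 .
\]
Division by $|m|^2$ gives (\ref{eq:y}) and (\ref{eq:z}).
\end{proof}

\begin{lemma}
\label{lem:hyp}
If $\delta L=\Oo(k^n)$ for both isospins, with $n\ge2$ even, then
$\delta M=\Oo(k^{n+1})$ in all three hyperon channels.
\end{lemma}
\begin{proof}
Suppose that $\delta M=\Oo(k^\mu)$ in all channels, with $1\le\mu\le n$. We
show that the coefficient of $k^\mu$ vanishes. Lemma~\ref{lem:local} applies.
Only the $S$ wave can contribute to $kM\delta L$ at order $k^{\mu+1}$, so
$s_h=0$ and $s_g$ is a constant. The left side of the second equation in
(\ref{eq:y}) has zero average, and hence $y=\av y$ in every channel.

For $j=0,\Lambda$ the phase convention makes $m$ and $\av\gamma$ real, so
$y=0$. Eq.~(\ref{eq:z}) gives $z=0$.

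For $j=1$ we have $\gamma_1=im_1\av{y_1}$, and
$0=[\delta Z]_\mu=-\av{y_1}\Im(m_0^*m_1)$ gives $\gamma_1=0$. Now consider
$\Sigma^+\pi^-$. There $\bar g=m_++k(ib_++{\rm reg})+\Oo(k^2)$,
$[\delta g]_\mu=0$ and $[\delta h]_\mu=-\chi_1/2$. The order $k^\mu$ of
$\delta W_+=0$, and its cusp part at order $k^{\mu+1}$, read
\[
\Im(m_+\chi_1^*)=0,\qquad\Im(ib_+\chi_1^*)=0 .
\]
They imply $\chi_1=0$ because $\Re(m_+^*b_+)\ne0$.
\end{proof}

\subsection{Nucleon channels}

Suppose that $\delta L=\Oo(k^n)$ with $n\ge2$ even. Our aim is to improve
this to $\Oo(k^{n+2})$. Define
\[
\Gamma_I=\big[g[\delta L_I]\big]_n,\qquad
\widetilde\Gamma_I=\big[g[\delta L_I]\big]_{n+2},\qquad
H_I=\big[h[\delta L_I]\big]_n ,
\]
and let the subscript $c=p,n$ denote half their sum or difference, as before.

\begin{lemma}
\label{lem:nonflip}
$\Gamma_I=0$, the polynomial $H_I$ is real, and the Legendre coefficients of
$\widetilde\Gamma_I$ with $\ell\ge2$ are real.
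\end{lemma}
\begin{proof}
Since $\delta|M_\alpha|^2=2\,\Re(\bar M_\alpha^*\delta M_\alpha)$,
Lemma~\ref{lem:hyp} and (\ref{eq:unit}) give
$\Im\delta L_\alpha=\Oo(k^{n+1+\ell})$. This function is even in $k$, so it
is $\Oo(k^{n+2})$ for every $\ell$ and $\Oo(k^{n+4})$ for $\ell\ge2$. The
reality statements follow, and $\Gamma_I$ is real too. Then
$0=[\delta U_c]_n=2\,\Gamma_c\,\Re a_c$ gives $\Gamma_p=\Gamma_n=0$.
\end{proof}

It remains to show that $H_I=0$, although no nucleon polarization is among
the data. For $n=2$ this is the ambiguity of Fermi--Yang type between the two
$P$ waves. It is removed by the hyperon channels.

\begin{lemma}
\label{lem:yang}
If $n=2$, then $H_I=0$.
\end{lemma}
\begin{proof}
Fix $I$. Now $H=H_I$ is a real constant, and by Lemma~\ref{lem:nonflip}
\[
\delta L_{1+}=\tfrac13Hk^2+\Oo(k^4),\qquad
\delta L_{1-}=-\tfrac23Hk^2+\Oo(k^4).
\]
All other $\delta L_\alpha$ are $\Oo(k^4)$, and $\delta M=\Oo(k^3)$. Put
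\[
\beta=[\delta L_S]_4,\qquad Y_j=\big[\delta|M_{jS}|^2\big]_4,\qquad
X_j=\big[\delta\big(2|M_{j,1+}|^2+|M_{j,1-}|^2\big)\big]_4 .
\]
From
$\av{U_j}=\sum_\alpha(J+\frac12)|M_{j\alpha}|^2/
(1+2k\,\Im L_\alpha+k^2|L_\alpha|^2)$ we obtain
\begin{equation}
\label{eq:tot}
0=\delta\av{U_j}=k^4(X_j+Y_j)
-2k^5\big(Y_j\,\Im a+|m_j|^2\,\Im\beta\big)+\Oo(k^6).
\end{equation}
The $S$-wave equation (\ref{eq:unit}) gives $\Im\beta=\sum_jY_j$. Summing the
$k^5$ term of (\ref{eq:tot}) over the channels of isospin $I$ therefore gives
$(\Im a+\sum_j|m_j|^2)\,\Im\beta=0$. Hence $\Im\beta=0$, then $Y_j=0$, and
then $X_j=0$ for each $j$.

We now compute $X_j$, taking $j=0$ if $I=0$ and $j=\Lambda$ if $I=1$. To
leading order $M_{1+}=km(\hat g+\hat h)/3$ and
$M_{1-}=km(\hat g-2\hat h)/3$. Lemma~\ref{lem:local} applies with $\mu=3$ and
\[
s_g=\tfrac23\,iHm\,\hat h\,x,\qquad s_h=\tfrac13\,iHm\,(\hat g-\hat h).
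\]
Since $\delta M_S$ is even in $k$, $\av y=0$. Thus $y=y_1x$ and
\[
y_1=\frac{2H\,\Im\hat h}{3\,\Re a},\qquad
z=\frac{H\,\Re(\hat g-\hat h)}{3\,\Re a}.
\]
Using
$2|M_{1+}|^2+|M_{1-}|^2=\frac13|2M_{1+}+M_{1-}|^2+\frac23|M_{1+}-M_{1-}|^2$,
we find
\begin{equation}
\label{eq:X}
X_j=\tfrac23|m_j|^2\big(y_1\,\Im\hat g_j+2z\,\Re\hat h_j\big)
=\frac{4|m_j|^2\Delta_j}{9\,\Re a_I}\,H .
\end{equation}
As $X_j=0$ and $\Delta_j\ne0$, we conclude that $H=0$.
\end{proof}

At higher orders, the known $P$-wave spin-flip amplitude serves as a
reference with which the other spin-flip terms interfere.

\begin{lemma}
\label{lem:flip}
If $n\ge4$, then $H_I=0$.
\end{lemma}
\begin{proof}
We have $\eta_I'=\eta_I$, and $\delta L_S=\Oo(k^{n+2})$ by
Lemma~\ref{lem:nonflip}. By (\ref{eq:dt}), $\delta f_\alpha-\delta L_\alpha$
is $\Oo(k^{n+3})$ for $\ell\le1$ and $\Oo(k^{n+5})$ for $\ell\ge2$. In the
reaction $c$, therefore,
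\begin{align*}
\bar g&=a_c+ikb_c+\Oo(k^2), &
\delta g&=k^{n+2}\widetilde\Gamma_c+k^{n+3}q_c+\Oo(k^{n+4}),\\
\bar h&=k^2\eta_c+\Oo(k^4), &
\delta h&=k^nH_c+\Oo(k^{n+2}),
\end{align*}
where $q_c(x)$ has degree at most one. The orders $k^{n+2}$ and $k^{n+3}$ of
$\delta U_c=0$ are
\begin{gather}
\label{eq:even}
\Re(a_c^*\widetilde\Gamma_c)+(1-x^2)H_c\,\Re\eta_c=0,\\
\label{eq:odd}
\Re\big((ib_c)^*\widetilde\Gamma_c+a_c^*q_c\big)=0 .
\end{gather}
Let $\Pi$ remove the Legendre components with $\ell\le1$. Then $\Pi q_c=0$
and $\Pi\widetilde\Gamma_c$ is real, so (\ref{eq:odd}) gives
$\Im b_c\,\Pi\widetilde\Gamma_c=0$. By (\ref{eq:even}), $(1-x^2)H_c$ has
degree at most one. This is possible only if $H_c=0$.
\end{proof}

\section{Results}
\label{sec:res}

\subsection{Uniqueness and stability}

\begin{theorem}
\label{th:uniq}
Let two admissible amplitudes, one of them non-degenerate, have the same sign
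of $\Re a_p$ and the same data on some interval of $(0,\kmax)$. Then, for
$0\le k\le\kmax$ and all $\alpha$,
\[
f_{I\alpha}'=f_{I\alpha},\qquad
t_{0\alpha}'=e^{i\phi_\Sigma}t_{0\alpha},\qquad
t_{1\alpha}'=e^{i\phi_\Sigma}t_{1\alpha},\qquad
t_{\Lambda\alpha}'=e^{i\phi_\Lambda}t_{\Lambda\alpha},
\]
with real phases that depend only on $k$. For even $n\ge2$, the Taylor
coefficients of the data through $k^{n+3}$ determine $L$ through $k^n$ and
$M$ through $k^{n+2}$.
\end{theorem}
\begin{proof}
By (b) the data are real-analytic in $k$, so they agree near threshold.
Lemma~\ref{lem:base} gives $\delta L=\Oo(k^2)$. If $\delta L=\Oo(k^n)$,
Lemmas~\ref{lem:nonflip}--\ref{lem:flip} give $\delta L=\Oo(k^{n+2})$, and
Lemma~\ref{lem:hyp} then gives $\delta M=\Oo(k^{n+3})$. These steps use the
data only through $k^{n+3}$. By induction and (a), $\delta L=\delta M=0$.

The waves $f_{I\alpha}$, and the products $t_{j\alpha}t_{j'\alpha'}^*$ with
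the same final particles, do not depend on the phase convention. They are
real-analytic and agree near threshold, so they agree on $[0,\kmax]$. The
products fix the $\Sigma\pi$ and $\Lambda\pi$ waves up to one phase each.
\end{proof}

The one sign required as input is known: kaonic hydrogen gives $\Re a_p<0$
\cite{sid11,ike12}. The leading terms of all five waves used in \cite{bou10},
in every channel, are fixed by the data through order $k^7$.

\begin{theorem}
\label{th:stab}
Fix an admissible non-degenerate amplitude, constants $C_0,k_0,\lambda,D$ for
which it satisfies (a) and (b), and an interval $E\subset(0,\kmax)$. There
are $C,\kappa,\varepsilon_0>0$ with the following property. Let a second
amplitude be admissible with the same constants, and have the same sign of
$\Re a_p$. Suppose that the measured $U$ and $\sin\theta\,W$, and every
$r_{I\alpha}$, differ between the two by at most $\varepsilon<\varepsilon_0$
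for $k\in E$ and $|x|\le1$. Then
\[
|\delta f_{I\alpha}|\le C\varepsilon^\kappa,\qquad
|\delta(t_{j\alpha}t_{j'\alpha'}^*)|\le C\varepsilon^\kappa
\]
on $[0,\kmax]$, uniformly in $\alpha,\alpha'$, whenever $j,j'$ have the same
final particles.
\end{theorem}

The proof is in the appendix. Within the admissible class, a model that fits
the nine observables well enough has the right partial waves, whatever its
Lagrangian or unitarization. The estimate also covers errors in the assumed
three-body absorption.

\subsection{Physics results}

Theorem~\ref{th:uniq} fixes every two-body observable with an $N\overline K$
initial state. This includes the nucleon and $\Sigma^-$ polarizations, all
spin-rotation parameters, and $nK^-$ scattering. It also fixes every pole of
the $N\overline K$ amplitudes that can be reached by analytic continuation.

The first step of the recursion can be written in closed form. Expand
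$U=\sum A_\ell P_\ell$ and $2W=\sum B_\ell P_\ell'$, so that $A_\ell/A_0$ and
$B_\ell/A_0$ are the normalized Legendre moments fitted in \cite{bou10}. For
$\Sigma^0\pi^0$ or $\Lambda\pi^0$ write
\[
\frac{A_1}{A_0}=2(u_1k+u_2k^2)+\Oo(k^3),\qquad
\frac{B_1}{A_0}=2(w_1k+w_2k^2)+\Oo(k^3).
\]
By (\ref{eq:DT}) these ratios are $2k\,\Re(\hat g(1-ika))$ and
$-2k\,\Im(\hat h(1-ika))$ to the same order. Solving,
\begin{equation}
\label{eq:Pw}
\hat g=\frac{u_1a^*+iu_2}{\Re a},\qquad
\hat h=\frac{w_2-iw_1a^*}{\Re a}.
\end{equation}
Thus the conditions $\Delta_j\ne0$ can be tested directly on the data. The
unmeasured spin-rotation angle obeys the parameter-free relation
\begin{equation}
\label{eq:rot}
\arg\frac{g+ih\sin\theta}{g-ih\sin\theta}
=2k\sin\theta\;\frac{w_2-w_1\,\Im a}{\Re a}+\Oo(k^2).
\end{equation}
Its slope is fixed by the slope and curvature of the polarization.

The $\Sigma\pi\to\Sigma\pi$ amplitude, from which one of the $\Lambda(1405)$
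line shapes of \cite{bou10} is computed, cannot be measured directly. It is
determined as well, by the familiar device of using peripheral waves as a
phase reference.

\begin{corollary}
In Theorem~\ref{th:uniq}, let $r=0$. Suppose that for both amplitudes the
isoscalar $2\times2$ matrix $S_\alpha$ is unitary and symmetric, and tends to
the identity as $\ell\to\infty$. Suppose that $t_{0\alpha}\not\equiv0$ for
infinitely many $\alpha$. Then the isoscalar $\Sigma\pi\to\Sigma\pi$ waves
coincide for all those $\alpha$, and $e^{i\phi_\Sigma}=\pm1$.
\end{corollary}
\begin{proof}
We have $S_{11}=1+2ikf_0$ and $S_{12}=2i\sqrt k\,t_0$. Orthogonality of the
columns gives $S_{22}=S_{11}^*\,t_0/t_0^*$ wherever $t_0\ne0$. Hence
$S_{22}'=e^{2i\phi_\Sigma}S_{22}$ for all those $\alpha$, outside a countable
set of energies. Letting $\ell\to\infty$ gives $e^{2i\phi_\Sigma}=1$.
Continuity covers the remaining energies.
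\end{proof}

\subsection{Physical masses}
\label{sec:mass}

Isospin symmetry can be dropped, at the price of measuring closer to
threshold. With physical masses $pK^-$ is a single channel, $j$ runs over the
four hyperon charge states, and $\kmax$ lies below the $n\overline K{}^0$
threshold. Admissibility is defined as before, without the index $I$.

\begin{proposition}
Suppose that $\Re a\ne0$ has a given sign and that all $m_j\ne0$. The elastic
waves are determined uniquely, and those of each hyperon channel up to a
phase, in either of the following cases.
\begin{enumerate}
\item[(i)] $U_p$, all $U_j$, all $W_j$ and $r$ are given on an interval,
$\Re\eta\ne0$, and $\Delta_j\ne0$ for some $j$.
\item[(ii)] $U_p$, $W_p$, all $U_j$ and all $W_j$ are given on an interval.
Nothing is assumed about $r$ or about the $P$ waves.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases $U_p=|a|^2(1-2k\,\Im a)+\Oo(k^2)$ gives $a$, and we make every
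$M_{jS}$ positive. Lemma~\ref{lem:hyp} holds with every channel treated like
$j=\Lambda$.

In case (i), Lemmas~\ref{lem:nonflip}--\ref{lem:flip} hold with a single
reaction $c$, for which $\Im b=2\,\Re a\,\Im a\ne0$.

In case (ii), let $\delta L=\Oo(k^n)$. Then
$\delta g=k^n\Gamma+2iak^{n+1}\av\Gamma+\Oo(k^{n+2})$,
$\delta h=k^nH+\Oo(k^{n+2})$, $\bar g=a+ika^2+\Oo(k^2)$ and
$\bar h=\Oo(k^2)$. Order $k^n$ of (\ref{eq:dU}) gives $\Gamma=iay$ and $H=az$
with $y,z$ real. Order $k^{n+1}$ gives $(y-2\av y)\,\Re a=0$ and
$z\,\Re a=0$. Hence $y=z=0$ and $\delta L=\Oo(k^{n+2})$.

In both cases we conclude as in Theorem~\ref{th:uniq}.
\end{proof}

\section{Final remarks}
\label{sec:fin}

We have shown that the observables available for low-energy $pK^-$ scattering
form a complete experiment once their energy dependence is used. Rescattering
in the entrance channel supplies the phase reference that spin-rotation
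measurements would otherwise provide. Unitarity then transfers the spin
information from the hyperon channels to the nucleon ones. The model
dependence seen in \cite{bou10,kam14,ron26} therefore need not be removed by
new kinds of measurement. In principle, more accurate values of the present
observables suffice.

The limits of the result are as follows. We have not estimated the constants
in Theorem~\ref{th:stab}. The exponent may be small, and spin-rotation data
would remain very useful in practice. Coulomb effects are neglected, as in
\cite{bou10,ron26}. If three-body channels are kept, $\kmax$ must lie below
the $\Sigma\pi\pi$ threshold. On-shell unitarized amplitudes are admissible
only where no crossed cut of a closed channel reaches the physical region
(for such cuts see \cite{lu23}).

The conditions (\ref{eq:nondeg}) are generic, but we have not checked all of
them against experiment. Those in the first line hold for the central values
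$a_0=-1.25+1.40i$ fm and $a_1=-0.024+0.44i$ fm of \cite{ron26}. That value of
$\Re a_1$ is compatible with zero, however, and (\ref{eq:Pw}) shows that a
small $\Re a_1$ makes the isovector reconstruction poorly conditioned. The
most direct next step is to impose (\ref{eq:Pw}) on low-energy measurements of
$A_1$ and $B_1$.

\appendix
\section{Error estimates}

We prove Theorem~\ref{th:stab}. Constants $C$ depend only on the quantities
fixed in its statement. For real $k$, complex conjugates are continued
analytically as $F(k^*)^*$. We use the two-constants theorem \cite{ran95} in
the following form. Let $F$ be analytic with $|F|\le v$ on $D$, and let
$|F|\le u\le v$ on a segment or disc in $D$. Then
$|F|\le u^\kappa v^{1-\kappa}$ on any given compact subset of $D$, where
$\kappa>0$ depends only on the three sets.

\paragraph{Norms.}
For sequences, and for functions $p=\sum p_\ell P_\ell$, put
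\[
\|c\|=\sum_\alpha(\ell+1)2^\ell|c_\alpha|,\qquad
\|p\|=\sum_\ell2^\ell|p_\ell| .
\]
The first norm is submultiplicative for termwise products. The second is
submultiplicative because $P_\ell P_{\ell'}$ is a convex combination of
Legendre polynomials of degree at most $\ell+\ell'$. From
\[
P_\ell'=(2\ell-1)P_{\ell-1}+(2\ell-5)P_{\ell-3}+\cdots,\qquad
(2\ell+1)P_\ell=P_{\ell+1}'-P_{\ell-1}',
\]
the norm of $\sum h_\ell P_\ell'$ is equivalent to
$\sum(\ell+1)2^\ell|h_\ell|$. Hence $\|g[c]\|+\|h[c]\|$ is equivalent to
$\|c\|$. All this remains true with $8^\ell$ in place of $2^\ell$.

For every polynomial $H$ we also have
\begin{equation}
\label{eq:div}
\|H\|\le C\,\|\Pi\,(1-x^2)H\| .
\end{equation}
Indeed, write $H=\sum_{\ell\ge1}h_\ell P_\ell'$ and
$(1-x^2)H=\sum q_\ell P_\ell$. With $\nu_\ell=\ell(\ell+1)/(2\ell+1)$ we have
$(1-x^2)P_\ell'=\nu_\ell(P_{\ell-1}-P_{\ell+1})$. Thus
$\nu_\ell h_\ell=-\sum_{i\ge0}q_{\ell+1+2i}$, and
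$\sum2^\ell\nu_\ell|h_\ell|\le\sum_{\ell\ge2}2^\ell|q_\ell|$.

\paragraph{From the interval to threshold.}
Choose a closed disc $|k|\le\rho$ in $D$, with $\rho\le k_0/16$ and
$\rho C_0\le1/2$. By (a), the amplitudes and data are bounded on it in the
norms with $8^\ell$.

Let $d_\ell(k)$ be a Legendre coefficient of the difference of an observable,
or one of the $\delta r_{I\alpha}$. It is at most $C(2\ell+1)\varepsilon$ on
$E$, and at most $C(2\ell+1)$ on $D$. On the disc it is therefore at most
$C(2\ell+1)\varepsilon^{2\kappa_1}$ for some $\kappa_1>0$, and also at most
$C8^{-\ell}$. Taking the geometric mean and using $\sqrt8>2$, the data
differences have norm at most $C\epsilon$ on the disc, where
$\epsilon=\varepsilon^{\kappa_1}$.

For small $\varepsilon$ this gives $|m_j'|\ge|m_j|/2$. After decreasing
$\rho$, the factors that impose the phase convention are then analytic and
bounded for both amplitudes. We measure momenta in units of $\rho$.

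Eqs.~(\ref{eq:dU}), (\ref{eq:dt}) and the difference of (\ref{eq:unit}) are
linear relations between $\delta L$, $\delta M$, their conjugates and the
data differences. The operators in these relations are analytic and bounded
on the unit disc. By Cauchy's inequality their Taylor coefficients are
bounded by $C$, and those of the data differences by $C\epsilon$.

\paragraph{The recursion with errors.}
For even $n$ let $e_n$ be the sum over channels of
\[
\|[\delta L]_n\|+\|[\delta M]_{n-1}\|+\|[\delta M]_n\| .
\]
Lemma~\ref{lem:base} takes square roots of nonzero numbers, with known signs,
and solves nonsingular linear equations. Hence $e_0\le C\epsilon$.

For $n\ge2$ call a quantity \emph{controlled} if its norm is at most
$C(\epsilon+e_0+\dots+e_{n-2})$, with $C$ independent of $n$. The data
differences and the lower-order coefficients, which vanished in
sect.~\ref{sec:rec}, now contribute controlled terms. So does the replacement
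of a mean threshold parameter by its unprimed value; for $\eta_c$ this is
needed only when $n\ge4$. The equations of sect.~\ref{sec:rec} thus hold up
to controlled terms, and we solve them in the same order.
\begin{enumerate}
\item Take $\mu=n-1$ and then $\mu=n$ in Lemma~\ref{lem:hyp}. The only
uncontrolled coefficient of $\delta L$ that occurs is $[\delta L_S]_n$, in
the constant $s_g$. It drops out when the average of (\ref{eq:y}) is
subtracted. The remaining operations are divisions by fixed nonzero numbers.
So $[\delta M]_{n-1}$ and $[\delta M]_n$ are controlled.
\item Eq.~(\ref{eq:unit}) expresses $\Im[\delta L]_n$, and
$\Im[\delta L_\alpha]_{n+2}$ for $\ell\ge2$, in terms of controlled
coefficients. Then $[\delta U_c]_n$ controls $\Gamma_c$.
\item If $n=2$, (\ref{eq:tot}) and (\ref{eq:unit}) control $\Im\beta$, $Y_j$
and $X_j$, and (\ref{eq:X}) controls $H_I$. If $n\ge4$, applying $\Pi$ to
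(\ref{eq:odd}) controls $\Pi\widetilde\Gamma_c$. Applying it to
(\ref{eq:even}) and using (\ref{eq:div}) then controls $H_c$.
\end{enumerate}
We have shown that $e_n\le C_1(\epsilon+e_0+\dots+e_{n-2})$ with $C_1$
independent of $n$. Hence $e_n\le C\epsilon\,(1+C_1)^{n/2}$. Summing the
Taylor series gives $\|\delta L\|+\|\delta M\|\le C\epsilon$ for
$|k|\le\frac12(1+C_1)^{-1/2}$.

On this smaller disc, $\delta f_{I\alpha}$ and
$\delta(t_{j\alpha}t_{j'\alpha'}^*)$ are at most $C\epsilon$, uniformly in
$\alpha,\alpha'$. They do not depend on the phase convention, and by (b) they
are uniformly bounded on $D$. A last application of the two-constants theorem
gives the asserted bounds on $[0,\kmax]$. \qed

\end{document}
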